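\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
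\newcommand{\eps}{\varepsilon}
\newcommand{\rA}{\mathrm A}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}

\title{Tropical cluster varieties, cyclotomic fields, and Murphy's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the connected quivers whose cluster varieties, like $\Gr(2,n)$, have initial degenerations with all components unirational over cyclotomic fields. They are the quivers of types $\rA$, $\rD$ and $\tilde\rA$. In any infinite family of other quivers coming from surfaces, including affine type $\rD$, the initial degenerations realize every number field and every curve over $\bQ$. We also show that every complete intersection in a $d$-dimensional torus over $\bQ$ is, up to a torus factor, an initial degeneration of the single Grassmannian $\Gr(3,3d+15)$ in cluster coordinates.
\end{abstract}

\maketitle

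\section*{Introduction}

Speyer and Sturmfels~\cite{SS} identified the tropicalization of $\Gr(2,n)$ with the space of phylogenetic trees. Makhlin~\cite{Mak25,Mak26} reads this as a theorem about cluster varieties of type A and proves its counterpart in type C, using a fan introduced with Cox in~\cite{CM}. The paper~\cite{Mak26} proposes cluster varieties as a source of further infinite families with explicit tropicalizations, possibly more accessible than the higher Grassmannians. We ask how far this program can go.

The two known answers have a common algebraic origin. Modulo a torus action, the cluster variables become linear forms: $z_i-z_j$ in type A and $z_i\pm z_j$ in type C. A parametrization by products of linear forms presents a tropicalization as a linear image of a Bergman fan, cf.~\cite{AK}. It also forces every component of every initial degeneration to be unirational. We call a quiver \textit{tame} if this last property holds over the maximal cyclotomic field $\bQ^{\mathrm{ab}}$ (Definition~\ref{def:tame}; this is not tameness in the sense of representation theory).

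Outside of finite type there are infinitely many cluster variables, so one tropicalizes with respect to a finite set $E$ of them. We write $\cM_E$ for the resulting very affine variety, taken modulo the torus action. Our main result is a complete classification.

\begin{mainthm}[Thm.~\ref{thm:main}]\label{thm:A}
A connected quiver is tame if and only if it is mutation equivalent to a quiver of type $\rA$, $\rD$ or $\tilde\rA$. For any other connected quiver and any sufficiently large $E$, some initial degeneration of $\cM_E$ has a component whose function field contains a non-abelian number field.
\end{mainthm}

In particular, the cluster configuration spaces of types $\rE_6$, $\rE_7$ and $\rE_8$ are not dominated by the complement of any hyperplane arrangement defined over $\bQ^{\mathrm{ab}}$.

In infinite families the failure is much stronger. Apart from rank two and eleven exceptional types, the connected quivers of finite mutation type come from marked surfaces~\cite{FeST}. Let $\pi$ be the fundamental group of the surface with its punctures removed. The tame types correspond to $\pi$ trivial or cyclic. All other surfaces obey a form of Murphy's law.

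\begin{mainthm}[Thm.~\ref{thm:murphy}]\label{thm:B}
Let $V$ be an integral $\bQ$-variety of dimension $d$. For all but finitely many marked surfaces with $\pi$ of rank at least $\max(2,d+1)$, and for all sufficiently large $E$, some initial degeneration of $\cM_E$ has a component birational to the product of $V$ and an affine space.
\end{mainthm}

Thus every number field and every curve over $\bQ$ appears in affine type $\tilde\rD_n$ once $n$ is large. Our last result concerns the fans themselves and applies to higher Grassmannians.

\begin{mainthm}[Thm.~\ref{thm:stars}, Cor.~\ref{cor:signed}, Prop.~\ref{prop:grass}]\label{thm:C}
Let $d\ge1$, $k\ge3$ and $N\ge k+3d+12$, and consider the quiver of $\Gr(k,N)$. For every complete intersection $V\subset\Gm^d$ over $\bQ$ there are arbitrarily large $E$ such that, modulo lineality, $\Trop V$ is a star in $\Trop\cM_E$. Likewise, the cone over any simplicial complex on $d-1$ vertices is a star in a signed tropicalization. The same holds for one fixed marked surface depending only on $d$.
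\end{mainthm}

By contrast, the signed tropicalizations in type C are dual to associahedra and cyclohedra~\cite{Mak26}.

The closest earlier results rest on Mn\"ev's universality theorem~\cite{Mn,Vak}. Corey and Luber~\cite{CL} use singular matroid strata to find singular initial degenerations of Grassmannians in Pl\"ucker coordinates, and Kapovich and Millson~\cite{KM} prove universality for schemes of rank two representations of groups. In such constructions the ambient space grows with the equations being encoded, whereas in Theorem~\ref{thm:C} it depends only on their number of variables. We do not use Mn\"ev's theorem. We work with the coordinates of Fock and Goncharov~\cite{FG} and encode polynomials as words in the affine group of the line, a classical device going back to the Magnus embedding.

We treat only skew-symmetric exchange matrices. Note also that Theorem~\ref{thm:A} obstructs one kind of description. It does not prevent an individual fan, such as that of type $\rE_6$, from being computed.

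\section{Initial degenerations and strata}

Let $Q$ be a quiver with $n$ vertices and without loops or $2$-cycles, and set $K=\bQ(y_1,\dots,y_n)$. Each cluster variable $x$ has an $F$-polynomial $F_x\in\bZ[y_1,\dots,y_n]$, see~\cite{FZ}. For a finite set $E$ of cluster variables we put
\[\cM_E=\{y\in\Gm^n\mid F_x(y)\ne0\text{ for all }x\in E\},\]
and embed this $\bQ$-variety into $\Gm^n\times\Gm^E$ by the $y_i$ and $F_x$. In finite type, with $E$ the set of all cluster variables, it is the cluster configuration space of~\cite{AHL}.

Suppose that $E$ contains the initial cluster, and consider any full rank cluster variety with mutable part $Q$. By the separation formula~\cite[Corollary 6.3]{FZ}, its very affine part with respect to $E$ and the frozen variables is the preimage of $\cM_E$ under a surjection of tori. Hence, modulo lineality, its tropicalization is $\Trop\cM_E$.

We take initial forms of lowest weight, so our fans are the negatives of those in~\cite{Mak26}. The \textit{initial degeneration} $\init_w\cM_E$ is the subscheme of the torus defined by the initial ideal. It is nonempty exactly when $w\in\Trop\cM_E$, and then it has pure dimension $n$. We have $\init_{w+\eps w'}=\init_{w'}\init_w$ for small $\eps>0$, so the star of $\Trop\cM_E$ at $w$ is $\Trop\init_w\cM_E$. See~\cite[Chapters 2--3]{MS}.

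\begin{defn}\label{def:tame}
Set $\kk=\bQ^{\mathrm{ab}}$. The quiver $Q$ is \textit{tame} if, for all $E$ and $w$, the function field of every irreducible component of $(\init_w\cM_E)_\kk$ embeds over $\kk$ into a purely transcendental extension of $\kk$.
\end{defn}

Let $U_E\subset K^\times$ be the group generated by $\bQ^\times$, the $y_i$ and the $F_x$ with $x\in E$. Let $U$ be the union of all $U_E$. Any finite list that generates $U_E$ modulo constants can serve as coordinates on $\cM_E$. Changing the list amounts to monomial changes of coordinates, with rational coefficients, and to adding or deleting redundant monomial coordinates. This preserves the initial degenerations and, up to linear isomorphism, the tropicalization.

Mutating the initial seed at $i$ inverts $y_i$ and multiplies each other $y_j$ and each $F_x$ by a Laurent monomial in $y_i$ and $1+y_i$, see~\cite[Proposition 2.4]{DWZ}. So $U_E$ is unchanged if $E$ contains the two exchanged variables, and the pair $(K,U)$ depends only on the mutation class. We say that $Q$ \textit{contains} $Q'$ if $Q'$ is a full subquiver of a quiver mutation equivalent to $Q$. The $F$-polynomials of a full subquiver are among those of the ambient quiver.

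\begin{defn}
Let $R\subset K$ be a $\bQ$-algebra with fraction field $K$, generated by finitely many elements of $U$. Let $J\neq0$ be an ideal generated by elements of $U\cap R$. An irreducible component $W$ of $\Spec R/J$ is a \textit{stratum} of $Q$. It is \textit{regular} if $R$ is regular and $R/J$ is reduced at the generic point of $W$.
\end{defn}

The basic examples are the components of the common zero locus in $\Gm^n$ of several $F$-polynomials. If $Q$ contains $Q'$ and $W$ is a (regular) stratum of $Q'$, then the product of $W$ and a torus is a (regular) stratum of $Q$: adjoin the remaining $y_j^{\pm1}$ to $R$.

\begin{lem}\label{lem:rees}
Let $W$ be a stratum. For all sufficiently large $E$, some $\init_w\cM_E$ has an irreducible component $Z$ with $\bQ(W)\subset\bQ(Z)$. If $W$ is regular, this extension can be taken purely transcendental.
\end{lem}

\begin{proof}
We use a Rees valuation of $J=(h_1,\dots,h_m)$, where $h_i\in U$. The exceptional divisor of the blow-up of $J$ has a component $D$ that dominates $W$, and $\dim D=n-1$. After renumbering, $\bQ(D)$ is generated by the residues of the generators of $R$ and of the ratios $h_i/h_1$. Let $v$ be the valuation given by a prime divisor over $D$ in the normalized blow-up.

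Inside the fraction field of the graded ring $\operatorname{gr}_vK$, let $K_v$ be the subfield generated by the initial forms of the elements of $U$. It contains $\bQ(D)$. It also contains the initial form of $h_1$, which has positive degree and is therefore transcendental over $\bQ(D)$. So $K_v$ has transcendence degree $n$, and it is finitely generated because the ambient field is.

For large $E$, the initial forms of the coordinates of $\cM_E$ generate $K_v$. They satisfy the equations of $\init_w\cM_E$, where $w$ is the vector of their degrees. We obtain a point of $\init_w\cM_E$ with residue field $K_v$. By dimension, it is the generic point of a component.

If $W$ is regular, then $J$ localizes to the maximal ideal of a regular local ring. Hence $D$ is generically a projective space over $\bQ(W)$, and the whole fraction field of $\operatorname{gr}_vK$ is generated by $\bQ(D)$ and the initial form of $h_1$.
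\end{proof}

We call a stratum \textit{non-abelian} if its function field contains a number field that is not an abelian extension of $\bQ$. Since $\kk$ is algebraically closed in its purely transcendental extensions, we obtain the following.

\begin{cor}\label{cor:nontame}
If $Q$ contains a quiver with a non-abelian stratum, then $Q$ is not tame.
\end{cor}

\section{Surfaces and configurations on the line}

Let $S$ be a connected marked surface in the sense of~\cite{FoST}, and let $\pi$ be the fundamental group of the complement of its punctures. This group is free. Choose an ideal triangulation $\cT$ without self-folded triangles, which always exists by~\cite[Section 2]{FoST}, and let $Q$ be its quiver. An \textit{edge} is an arc of $\cT$ or a boundary segment, or a lift of one to the universal cover. The vertices of the lifted triangulation form a $\pi$-set $\cP$. The stabilizer of a vertex over a puncture is generated by a loop around that puncture, and the other stabilizers are trivial. Every arc lifts to pairs of vertices, which we call \textit{lifted arcs}.

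\begin{defn}
A \textit{configuration} over a local $\bQ$-algebra $R$ is a homomorphism $\rho\colon\pi\to\PGL_2(R)$ together with an equivariant map $z\colon\cP\to\bP^1(R)$. It is \textit{$\cT$-generic} if the endpoints of every edge have distinct images over the residue field.
\end{defn}

Each arc of $\cT$ lifts to the diagonal of a quadrilateral. The cross-ratios $y_i$ of these quadrilaterals identify the $\cT$-generic configurations modulo $\PGL_2(R)$ with $\Gm^n(R)$, see~\cite{FG}. The inverse map places one triangle at $0,1,\infty$ and then solves for one vertex at a time. Represent the points $z(p)$ by unimodular vectors, and let the \textit{bracket} $[pq]$ be the determinant of two such vectors.

For an untagged arc $\gamma$, let $F_\gamma$ be its $F$-polynomial. If $\gamma$ cuts out a once-punctured monogon, this means the product of the $F$-polynomials of the two tagged radii inside.

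\begin{lem}\label{lem:brackets}\hfill
\begin{enumerate}
\item[(a)] If $\gamma$ lifts to $(p,q)$, then $F_\gamma(y)$ is $\pm[pq]$ times a Laurent monomial in brackets of edges.
\item[(b)] A Laurent monomial in brackets of edges and lifted arcs lies in $U$ if it has degree zero at every vertex.
\end{enumerate}
\end{lem}

\begin{proof}
The lift of $\gamma$ is a diagonal of the polygon formed by the triangles it crosses. By the snake graph formula~\cite[Theorem 4.9]{MSW}, $F_\gamma$ is the $F$-polynomial of this diagonal, with each variable replaced by the variable of the underlying arc of $\cT$. The cluster variables of a polygon are Pl\"ucker coordinates, so (a) is the separation formula in type A.

By (a), it suffices to prove (b) for edges, and these lie in some triangulated polygon. The two sides at an ear of the polygon have opposite exponents. They can be cancelled by a power of the cross-ratio attached to the third side of the ear. By induction we reach a triangle, where all exponents vanish.
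\end{proof}

\begin{prop}\label{prop:tame}
Quivers mutation equivalent to types $\rA$, $\rD$ and $\tilde\rA$ are tame.
\end{prop}

\begin{proof}
The respective surfaces are a disc, a once-punctured disc and an annulus. For the disc, place the $n+3$ marked points at $0,1,-1,z_1,\dots,z_n$. In the other two cases there are $n$ marked points on the boundary. Let a generator of $\pi$ act as multiplication by $z_1$, place one lift of each boundary point at $1,z_2,\dots,z_n$, and place the puncture, if any, at $0$. These families are generically $\cT$-generic and finite-to-one modulo $\PGL_2$. They make $\kk(z_1,\dots,z_n)$ a finite extension of $\kk(y_1,\dots,y_n)$.

Set $C_1=\kk$. For $i>1$, let $C_i$ consist of the points $z(p)$ that involve only $z_1,\dots,z_{i-1}$. Let $G_i$ be the group generated by $\kk^\times$ and all $z_j-c$ with $j\le i$ and $c\in C_j$. The polynomials $z_1^a-1$ split over $\kk$. Hence differences of distinct elements of $C_i$ lie in $G_{i-1}$, and all nonzero differences $z(p)-z(q)$ lie in $G_n$. Lemma~\ref{lem:brackets}(a) gives $U\subset G_n$. This includes the notched radii, whose $F$-polynomials are ratios of two $F_\gamma$.

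Let $Z$ be a component of $(\init_w\cM_E)_\kk$. Embed $\kk(Z)$ into $\bC$ to get a complex point of $\init_w\cM_E$. By~\cite[Proposition 3.2.11]{MS}, this is the vector of leading coefficients of a point of $\cM_E$ over the algebraically closed field of complex Hahn series. The leading coefficients have transcendence degree $n$ over $\kk$, hence so do the coordinates. The point therefore embeds $\kk(y)$ into the field of Hahn series, and we extend this embedding to $\kk(z)$.

We claim that the leading coefficients of finitely many elements of $G_i$ lie in a field generated over $\kk$ by $i$ elements. Only finitely many factors $z_i-c$ are involved. Let $z_i-c_0$ have the largest valuation among them, and let $\xi_i$ be its leading coefficient. By maximality, the leading terms do not cancel in
\[z_i-c=(z_i-c_0)+(c_0-c).\]
So the leading coefficient of $z_i-c$ is $\xi_i$, or that of $c_0-c\in G_{i-1}$, or their sum. The claim follows by induction on $i$.

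We conclude that $\kk(Z)\subset\kk(\xi_1,\dots,\xi_n)$. Since $\dim Z=n$, the $\xi_i$ are algebraically independent.
\end{proof}

\begin{remark}\label{rem:arr}
Suppose that, for some quiver, $\cM_E$ is dominated over $\kk$ by the complement of a hyperplane arrangement defined over $\kk$. Restricting to a generic affine subspace, we may assume that the latter has dimension $n$. Units pull back to Laurent monomials in the forms defining the hyperplanes. Initial degenerations of linear spaces are linear, so the leading coefficients of these forms again lie in a field with $n$ generators over $\kk$. The argument above shows that the condition of Definition~\ref{def:tame} holds for this $E$.
\end{remark}

To pass to smaller surfaces we cut along arcs, which deletes the corresponding vertices of $Q$.

\begin{lem}\label{lem:cut}
Suppose that $\cT$ has $t$ triangles and $\pi$ has rank at least $r$. Then $S$ can be cut along arcs of $\cT$ into a connected surface with fundamental group of rank $r$. This surface has $t+2-2r$ boundary marked points and at most $r+1$ boundary components.
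\end{lem}

\begin{proof}
The dual graph of $\cT$ has fundamental group $\pi$. Glue the triangles only along the $t-1$ edges of a spanning tree and $r$ further edges. This leaves $3t-2(t-1+r)$ sides unglued. A surface with $b$ boundary components has fundamental group of rank at least $b-1$.
\end{proof}

\section{Non-abelian strata and the main theorem}

\begin{thm}\label{thm:main}
A connected quiver is tame if it is mutation equivalent to a quiver of type $\rA$, $\rD$ or $\tilde\rA$. Otherwise it has a non-abelian stratum and is not tame.
\end{thm}

We first find non-abelian strata for a list of small quivers. We will use that an abelian number field with a real embedding is totally real. The irreducible cubics
\[\theta^3+2\theta^2+\theta+1,\qquad \theta^3+\theta^2-1,\qquad \theta^3-\theta-1\]
have discriminant $-23$, so their roots generate non-abelian fields.

For an acyclic quiver, the $F$-polynomials of non-initial cluster variables are the sums $\sum_e\chi(\Gr_e M)y^e$. Here $M$ is a rigid indecomposable representation and $\Gr_eM$ is its variety of subrepresentations of dimension vector $e$, see~\cite{CK,DWZ}. In particular, if any quiver has exactly $m\geq1$ arrows $i\to j$, then
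\begin{equation}\label{eq:rank2}
1+y_j(1+y_i)^m\qquad\text{and}\qquad(1+y_j)^m+y_iy_j^m
\end{equation}
are among its $F$-polynomials.

\begin{lem}\label{lem:small}
The following have non-abelian strata: the quiver with two vertices and $m\ge3$ arrows, the once-punctured torus, and the torus with one hole and one marked point.
\end{lem}

\begin{proof}
In the first case put $a=1+y_i$ and $b=1+y_j^{-1}$. The polynomials~\eqref{eq:rank2} vanish when $a^m+b=b^m+a=1$. There are finitely many solutions. One of them is $a=b=\theta$, the root of $X^m+X-1$ in $(0,1)$. This root is an irrational algebraic unit. There is at most one other real root, and it lies in $(-2,-1)$. If $\theta$ were totally real, it would thus be quadratic with trace $-1$ and norm $-1$. Then $\theta^2=1-\theta=\theta^m$, which is impossible.

The quiver of the once-punctured torus is $1\rightrightarrows2\rightrightarrows3\rightrightarrows1$. The equations $1+y_{i+1}(1+y_i)^2=0$, with $i\in\bZ/3$, say that $y_1$ is fixed by the third iterate of a rational map of degree two. So they have finitely many solutions. One of them is $y_1=y_2=y_3=\theta$ with $1+\theta(1+\theta)^2=0$, which is our first cubic.

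The last quiver consists of the cycle $1\rightrightarrows2\to3\to4\to1$ and the arrows $3\to1$ and $2\to4$. Set the first polynomial in~\eqref{eq:rank2} to zero for each step of the cycle. The map $y\mapsto-1/(1+y)$ has order three, so the single arrows give $y_1=y_2$ and determine $y_3$ and $y_4$. The double arrow then gives the same cubic.
\end{proof}

\begin{lem}\label{lem:stars}
The quivers $\rE_6$ and $\tilde\rD_4$ have non-abelian strata.
\end{lem}

\begin{proof}
Orient both trees towards the central vertex, whose variable is $y_0$. We use representations given by a central vector space with a flag of subspaces on each arm.

In type $\rE_6$, let $\eps$ be the variable on the short arm. If $y',y''$ are the variables on the first long arm, starting from the center, put $(b_0,b_1,b_2)=(1,1+y',1+y'+y'y'')$. Define $c_0,c_1,c_2$ likewise for the second long arm. These all lie in $U$. Set $T_{ik}=1+y_0b_ic_k$. We claim that the following are $F$-polynomials, where $i<j$ and $k<l$ in the third expression:
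\begin{equation}\label{eq:E6}
\begin{gathered}
T_{ik},\qquad T_{ik}+\eps(T_{ik}-1),\qquad T_{il}T_{jk}+\eps(T_{ik}-1)T_{jl},\\
T_{02}T_{11}T_{20}+\eps(T_{00}-1)T_{12}T_{21}.
\end{gathered}
\end{equation}
The first two come from representations with one-dimensional center. In the other two, the center has dimension $2$ or $3$, the long arms carry opposite flags, and the short arm carries a generic line $L$. Without $L$ the representation splits into summands with one-dimensional centers, which gives the first term.

The coefficient of $\eps$ counts the subrepresentations containing $L$. In dimension $2$, their center is $L$ or the whole space, and they contribute $y_0b_ic_k(1+y_0b_jc_l)$. In dimension $3$, these two choices contribute $y_0b_0c_0(1+y_0^2b_1b_2c_1c_2)$. The planes through $L$ that are generic for both flags form a copy of $\bC^\times$ and contribute nothing. The two other planes through $L$ contribute $y_0^2b_0c_0(b_1c_2+b_2c_1)$. This proves the claim.

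Put $d_{ik}=T_{ik}/\eps$, and let $R$ be generated by $\eps$, the $d_{ik}$ and the inverses of $1-\eps d_{ik}=-y_0b_ic_k$. All of these lie in $U$. The matrix $(1-\eps d_{ik})$ has rank one. It follows that $R$ is a localization of the polynomial ring in $\eps$ and the five elements $d_{i0},d_{0k}$, which generate $K$. Modulo $\eps$, the only relations are $d_{ik}+d_{jl}=d_{il}+d_{jk}$.

Let $J$ be generated by $\eps$ and five of the polynomials~\eqref{eq:E6}, divided by powers of $\eps$, chosen so that modulo $\eps$ they give the equations
\[d_{01}=0,\qquad d_{00}=1,\qquad d_{22}=1,\qquad d_{12}d_{21}=d_{22},\qquad d_{02}d_{11}d_{20}=d_{12}d_{21}.\]
With $\theta=d_{21}$, the first four equations determine all $d_{ik}$. In particular,
\[d_{12}=\theta^{-1},\qquad d_{20}=1+\theta,\qquad d_{02}=1-\theta,\qquad d_{11}=\theta+\theta^{-1}-1.\]
The fifth becomes $\theta^4-\theta^3+2\theta-1=0$. This quartic is irreducible modulo $2$ and has a real root. The squares of its roots have sum $1$ and product $1$, so the roots are not all real. Hence $R/J$ is a non-abelian number field.

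In type $\tilde\rD_4$, let $y_1,\dots,y_4$ be the variables on the leaves. A plane with three distinct lines at the leaves $i,j,k$ has $F$-polynomial
\[\Phi_{ijk}(Y)=1+Y(2+y_i+y_j+y_k)+Y^2(1+y_i)(1+y_j)(1+y_k).\]
Here $Y=y_0$ if the remaining leaf $l$ carries zero, and $Y=y_0(1+y_l)$ if it carries the whole plane. Put $\eps=y_2$, $\eta_i=y_i/\eps$ and $g=-(1+y_0)/\eps$, and let $R=\bQ[\eps,g,\eta_1,\eta_3,\eta_4]$. For $Y=-(1+\eps g')$ we have
\[\Phi_{ijk}(Y)/\eps^2\equiv g'^2+g'(\eta_i+\eta_j+\eta_k)+\eta_i\eta_j+\eta_i\eta_k+\eta_j\eta_k\pmod\eps.\]
Let $J$ be generated by
\[\eps,\quad g,\quad\frac{1+y_0(1+y_1)(1+y_4)}{\eps},\quad\frac{\Phi_{134}(y_0(1+y_2))}{\eps^2},\quad\frac{\Phi_{123}(y_0)}{\eps^2}.\]
Modulo $\eps$ and $g$, the other three give $\eta_4=-\eta_1$, then $\eta_3=\eta_1^2-1$, and finally $\eta_1+\eta_3+\eta_1\eta_3=0$. Thus $R/J=\bQ[\eta_1]/(\eta_1^3+\eta_1^2-1)$.
\end{proof}

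\begin{lem}\label{lem:pants}
The pair of pants and the once-punctured annulus, with one marked point on each boundary component, have non-abelian strata.
\end{lem}

\begin{proof}
Both surfaces contain two annuli, each bounded by a boundary component and by a loop at the third marked point. The annuli are glued to two sides of a triangle in the first case, and to each other in the second. Let $A,B$ be the two loops, oriented so that $AB$ encircles the third boundary component or the puncture. They freely generate $\pi$.

We can choose lifts $p,q,o$ of the marked points, with $o$ over the third one, so that $(A^ap,B^bq)$ is a lifted arc for all integers $a,b$. These arcs differ by twists about the first two boundary components. For any $a,b$ there is also a triangulation whose edges are represented by
\begin{equation}\label{eq:edges}
(o,Ao),\ (o,Bo),\ (p,Ap),\ (q,Bq),\ (o,A^ap),\ (o,A^{a+1}p),\ (o,B^bq),\ (o,B^{b+1}q),
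\end{equation}
together with $(o,ABo)$ for the pair of pants.

Write $p_a=z(A^ap)$. By Lemma~\ref{lem:brackets}(a), the conditions
\begin{equation}\label{eq:five}
p_a=z(B^bq)\quad\text{for }(a,b)=(-2,1),\ (-1,-1),\ (0,0),\ (1,3),\ (2,4)
\end{equation}
express the vanishing of five $F$-polynomials. Consider the open set of complex solutions where $p_{-2},\dots,p_2$ are distinct and $\rho(B)$ has two fixed points. There we may normalize $z(B^bq)=\mu^b$. Some involution $\iota$ fixes $p_0$ and conjugates $\rho(A)$ to its inverse, so $\iota(p_a)=p_{-a}$. In the coordinate $u=1/(z-1)$, an involution fixing $p_0=1$ has the form $u\mapsto\mathrm{const}-u$. Hence
\[\frac1{\mu-1}+\frac1{\mu^4-1}=\frac1{\mu^{-1}-1}+\frac1{\mu^3-1}.\]
This simplifies to $(1+\mu)^2(1+\mu^2)(1+\mu+\mu^2)=\mu^3$, that is, to $\theta^3-\theta-1=0$ for $\theta=\mu+1+\mu^{-1}$. Now $\theta=(\operatorname{tr}\rho(B))^2/\det\rho(B)-1$ is a regular function on $\Gm^n$ defined over $\bQ$. So it remains to find one solution in our open set that is $\cT$-generic for some $\cT$.

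Take $\mu$ satisfying the equation. It is not a root of unity, since $\theta\notin\kk$. Let $\rho(B)$ be multiplication by $\mu$, let $z(q)=1$, and define $p_{-2},\dots,p_2$ by~\eqref{eq:five}. These points are distinct, and the equation provides an involution $\iota$ with $\iota(p_a)=p_{-a}$. Let $\iota'$ be the involution exchanging $p_0$ with $p_1$ and $p_{-1}$ with $p_2$. Then $\rho(A)=\iota'\iota$ sends $p_a$ to $p_{a+1}$ for $-2\le a\le1$, as required.

If $\rho(A)$ fixed $\infty$, the differences $p_{a+1}-p_a$ would form a geometric progression. The first three would give $1+\mu(1+\mu)(1+\mu+\mu^2)=0$. This quartic has no rational root, hence no root of degree divisible by $3$. But the degree of $\mu$ is divisible by $3$. The same argument with $\mu^{-1}$ shows that $\rho(A)$ does not fix $0$. So $\rho(A)$ and $\rho(B)$ have no common fixed point.

Choose $z(o)$ generic for the pair of pants, and fixed by $\rho(AB)$ for the punctured annulus. In both cases it is fixed by neither $\rho(A)$ nor $\rho(B)$. For suitable $a$ and $b$, all the edges~\eqref{eq:edges} then have distinct endpoints.
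\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first claim is Proposition~\ref{prop:tame}. Let $Q$ be any other connected quiver. By Corollary~\ref{cor:nontame}, it suffices to show that $Q$ contains a quiver from Lemmas~\ref{lem:small}--\ref{lem:pants}.

We may assume that no quiver in the mutation class has three parallel arrows. Then the class is finite and $n\ge3$. By~\cite[Theorem 6.1]{FeST}, either $Q$ comes from a marked surface, or it has one of the types $\rE_m$, $\tilde\rE_m$, $\rE_m^{(1,1)}$ with $m=6,7,8$, or one of the types $\mathrm X_6$, $\mathrm X_7$. The nine types E contain $\rE_6$. The types X contain two oriented triangles that share a vertex, each with a double arrow opposite to that vertex. This is the quiver of the triangulation~\eqref{eq:edges} of the once-punctured annulus.

If $Q$ comes from a surface, then $\pi$ has rank at least $2$, since the remaining surfaces give the types $\rA$, $\rD$ and $\tilde\rA$. Apply Lemma~\ref{lem:cut} with $r=2$. The result is a once-punctured torus, a one-holed torus, a pair of pants, a once-punctured annulus or a twice-punctured disc. It is not a twice-punctured monogon: a single boundary segment means that no cut was made, and that surface has type $\tilde\rA_3$, see~\cite[Section 6]{FoST}. We now remove boundary marked points by cutting off triangles. We arrive at a surface from Lemma~\ref{lem:small} or~\ref{lem:pants}, or at the twice-punctured digon, which has type $\tilde\rD_4$.
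\end{proof}

Together with Lemma~\ref{lem:rees}, this proves Theorem~\ref{thm:A}. The claim about hyperplane arrangements in the introduction follows from Remark~\ref{rem:arr}.

\section{Murphy's law in finite mutation type}

We begin with the encoding of polynomials by words.

\begin{lem}\label{lem:words}
Let $r\ge2$, and let $\alpha_1,\dots,\alpha_r$ act on the line by
\begin{equation}\label{eq:affine}
\alpha_1(z)=t_1z,\qquad\alpha_i(z)=t_i(z-1)+1\quad(i\ge2).
\end{equation}
For every $f\in\bZ[t_1,\dots,t_r]$ there is a word $\alpha_f$ in the $\alpha_i^{\pm1}$ that acts as translation by $(t_1-1)(1-t_2)f(t)$.
\end{lem}

\begin{proof}
The commutator $\alpha_1\alpha_2\alpha_1^{-1}\alpha_2^{-1}$ is translation by $(t_1-1)(1-t_2)$. Conjugation by $\alpha_i$ multiplies a translation by $t_i$. Take a product of powers of conjugates of the commutator, one for each term of $f$.
\end{proof}

\begin{thm}\label{thm:murphy}
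Let $V$ be an integral $\bQ$-variety and $r=\max(2,\dim V+1)$. For all but finitely many marked surfaces with $\pi$ of rank at least $r$, and for all sufficiently large $E$, some $\init_w\cM_E$ has a component birational to $V\times\bA^{n-\dim V}$.
\end{thm}

\begin{proof}
The field $\bQ(V)$ has $r$ generators, which we may choose different from $0$ and $1$. So we may assume that $V$ is the closed subscheme of $(\bA^1\setminus\{0,1\})^r$ defined by some $f_1,\dots,f_m\in\bZ[t_1,\dots,t_r]$. Consider the following system, whose unknowns are elements $\alpha_i\in\PGL_2$ and points $\zeta_0,\zeta_1,\zeta_\infty\in\bP^1$:
\[\alpha_i\zeta_\infty=\zeta_\infty\ \ (i\ge1),\qquad\alpha_1\zeta_0=\zeta_0,\qquad\alpha_i\zeta_1=\zeta_1\ \ (i\ge2),\qquad\alpha_{f_j}\zeta_0=\zeta_0\ \ (j\le m).\]
Break the words $\alpha_{f_j}$ into letters by introducing an unknown point for each intermediate value. We obtain $N$ equations of the form $\zeta=\alpha_i\zeta'$, where $N$ depends only on $V$.

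By Lemma~\ref{lem:rees}, it suffices to find a regular stratum birational to the product of $V$ and an affine space. Only finitely many surfaces have a given number of triangles. By Lemma~\ref{lem:cut}, we may therefore assume that $\pi$ has rank $r$ and that some boundary component $\partial$ has as many marked points as we need. Choose $2N$ pairwise non-adjacent marked points in an interval $I\subset\partial$, leaving at least $2r+1$ marked points of $\partial$ outside $I$. Call the chosen points \textit{used}, and call all other boundary marked points of $S$ \textit{free}.

\smallskip\noindent\textit{The arcs.}
Take a standard basis $\alpha_1,\dots,\alpha_r$ of $\pi$ consisting of simple loops based at $I$. It has two loops for each handle, and one loop around each puncture and each boundary component other than $\partial$. Identify the used points with their lifts to a fixed lift of $I$. Orient each $\alpha_i$ so that, when its ends are pulled apart along $I$ without creating a crossing, the initial end comes first. Then, for used points $p$ before $q$, both $(p,q)$ and $(p,\alpha_iq)$ are lifted arcs.

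To each equation $\zeta=\alpha_i\zeta'$ assign its own pair of used points $p$ before $q$, label them by $\zeta$ and $\zeta'$, and select the arc $(p,\alpha_iq)$. Also select the arc $(p,q)$ for any two used points with the same label.

\smallskip\noindent\textit{The triangulation.}
Take a second standard system of $r$ disjoint arcs, whose endpoints are $2r$ consecutive free points outside $I$. It cuts $S$ into a polygon, a once-punctured digon for each puncture, and an annulus for each boundary component other than $\partial$. Triangulate the digons by radii, and the annuli by arcs joining their two sides. Triangulate the polygon by the diagonals issuing from one more free point of $\partial$, which occurs only once among its vertices.

The resulting triangulation $\cT$ has no self-folded triangles. Each of its edges either joins a free point to a different marked point, or is a boundary loop at a free point, conjugate to some $\alpha_i^{\pm1}$.

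\smallskip\noindent\textit{The stratum.}
Let $Y\subset\Gm^n$ be the subscheme defined by the $F$-polynomials of the selected arcs. By Lemma~\ref{lem:brackets}(a), its points over any local $\bQ$-algebra are the $\cT$-generic configurations in which the used points solve our system.

Pass to the open subscheme where $\zeta_0,\zeta_1,\zeta_\infty$ are distinct over the residue field, and normalize them to $0,1,\infty$. Then the $\rho(\alpha_i)$ have the form~\eqref{eq:affine}. Require further that all $t_i-1$ are invertible. The fixed scheme of $\rho(\alpha_i)$ then consists of two disjoint sections. If $\alpha_i$ encircles a puncture, require that the vertex it fixes is placed at $\infty$. This is again an open condition.

Call the resulting open subscheme $Y^\circ$. By Lemma~\ref{lem:words}, the remaining equations are exactly $f_j(t)=0$. A point of $Y^\circ$ therefore amounts to a point $t\in V$ and a position for one lift of each free point, subject only to being $\cT$-generic. By our description of the edges, and since $\rho(\alpha_i)\ne1$, this holds when the free points are generic. So $Y^\circ$ is isomorphic to a nonempty open subscheme of the product of $V$ and several copies of $\bP^1$. Its closure is the required regular stratum.
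\end{proof}

\begin{example}
The twice-punctured $(n-2)$-gon has type $\tilde\rD_n$, and its fundamental group has rank $2$. So for every number field $L$ and all large $n$, some initial degeneration in type $\tilde\rD_n$ has a component birational to an affine space over $L$. The same holds with any curve over $\bQ$ in place of $\Spec L$.
\end{example}

\section{Stars, signed tropicalizations, and higher Grassmannians}

In the previous section, longer words required more marked points. We now realize all words on one surface. For $d\ge1$, let $S_d$ be the annulus with $r=d+1$ punctures and three marked points on each boundary component.

\begin{prop}\label{prop:key}
Suppose that $Q$ has the quiver of a triangulation $\cT$ of $S_d$ as a full subquiver. There are algebraically independent generators $s_1,\dots,s_r,u_1,\dots,u_{n-r}\in U$ of $K$ and a finitely generated group $G\subset K^\times$ with the following property. For every nonzero $f\in\bZ[s]$ there are a cluster variable $x$ and a polynomial $h\in\bQ[s,u]$ such that
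\[F_x\in h\,G\qquad\text{and}\qquad h(s,0)\in f\,G.\]
\end{prop}

\begin{proof}
The variables $y_j$ outside the subquiver can be included among the $u_i$, so we assume that $Q$ is the quiver of $\cT$. Fix a simple path $\delta$ from the outer boundary to the inner one. Let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be consecutive lifts of the outer and inner marked points at the two ends of a lift of $\delta$. Let $\beta$ be the loop that follows $\delta$, goes around the inner boundary, and returns. Complete it to a basis of $\pi$ by simple loops $\alpha_1,\dots,\alpha_r$ around the punctures, oriented so that $\alpha_i$ followed by $\delta$ is homotopic to a simple path. Let $c_i$ be the vertex fixed by $\alpha_i$.

Normalize the generic configuration so that $a_1,a_2,a_3$ are placed at $0,1,\infty$. Consider the $3r+6=n$ vertices
\[b_j,\ \beta b_j\quad(j=1,2,3),\qquad c_i,\ \alpha_ib_1,\ \alpha_ib_2\quad(1\le i\le r).\]
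Their positions determine $\rho$, and hence the whole configuration, by rational formulas. So they are algebraically independent generators of $K$. Each of these vertices $p$ forms a lifted arc with each $a_j$. By Lemma~\ref{lem:brackets}(b), the cross-ratios $z(p)$ and $z(p)-1$ lie in $U$. Put
\[s_1=z(\alpha_1b_2)-1,\qquad s_i=-z(\alpha_ib_1)\quad(i\ge2),\]
and let $u$ be the list
\begin{gather*}
z(b_1),\quad z(b_2)-1,\quad z(b_3)^{-1},\quad z(\beta b_1),\quad z(\beta b_2)-1,\quad z(\beta b_3)^{-1},\\
z(c_i)^{-1}\ \ (i\ge1),\qquad z(\alpha_1b_1),\qquad z(\alpha_ib_2)-1\ \ (i\ge2).
\end{gather*}

At $u=0$, the element $\beta$ acts trivially, and the $\alpha_i$ act by~\eqref{eq:affine} with $t_i=1+s_i$. So there is a polynomial $D$ with $D(s,0)\ne0$ such that $\rho$ lifts to a homomorphism $\tilde\rho\colon\pi\to\mathrm{GL}_2(\bQ[s,u][D^{-1}])$ whose matrices have bottom row $(0,1)$ at $u=0$. Represent $a_1$ by $(0,1)$ and $b_1$ by $(z(b_1),1)$. Choose vectors over $K$ for the other $a_j$, $b_j$ and $c_i$, and represent all other vertices by translates of these under $\tilde\rho$.

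Let $G$ be generated by $-1$, $s_1$, $s_2$, $D$, $D(s,0)$, the determinants of $\tilde\rho(\beta)$ and the $\tilde\rho(\alpha_i)$, the eigenvalue of each $\tilde\rho(\alpha_i)$ at $c_i$, and the bracket of one lift of each edge. Then $G$ contains the brackets of all edges.

Given $f$, regard it as a polynomial in the $t_i$ and take the word $\alpha_f$ from Lemma~\ref{lem:words}. Fill in the inner boundary with a disc, and drag this disc along the loop $\delta^{-1}\alpha_f\delta$. This is Birman's pushing homeomorphism. It takes the arc $(a_1,b_1)$ to an arc $\gamma$ that lifts to $(a_1,\alpha'b_1)$, where $\alpha'\equiv\alpha_f$ modulo the normal closure of $\beta$. At $u=0$, the vector representing $\alpha'b_1$ is therefore $(-s_1s_2f,1)$. Write its first entry as $h/D^m$ with $h\in\bQ[s,u]$. Then $h(s,0)\in fG$. Up to sign, this entry is the bracket of $a_1$ and $\alpha'b_1$, so $F_\gamma\in hG$ by Lemma~\ref{lem:brackets}(a).
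\end{proof}

Let $f_1,\dots,f_m$ be nonzero Laurent polynomials over $\bQ$ in $\tau_1,\dots,\tau_d$, and let $0\le c\le m$. Consider the scheme
\[V=\{\tau\in\Gm^d\mid f_1=\dots=f_c=0,\ \ f_{c+1}\cdots f_m\ne0\},\]
embedded into a torus by $\tau_1,\dots,\tau_d,f_{c+1},\dots,f_m$. We assume that $V$ is nonempty of dimension $d-c$. Complete intersections are the case $c=m$.

\begin{thm}\label{thm:stars}
Suppose that $Q$ contains the quiver of $S_d$. Every finite set $E_0$ of cluster variables lies in a finite set $E$ such that, for some $w$ and after a monomial change of coordinates,
\[\init_w\cM_E=V\times\Gm^{n-d+c}.\]
In particular, the star of $\Trop\cM_E$ at $w$ is linearly isomorphic to $\Trop V\times\bR^{n-d+c}$.
\end{thm}

\begin{proof}
After enlarging $E_0$, we may change the initial seed so that Proposition~\ref{prop:key} applies, and we may assume that all $s_i,u_i$ lie in $U_{E_0}$. Choose a finite set $\Pi\subset\bQ[s,u]$ of nonzero polynomials that generate a group containing $G$, the $y_i$ and the $F_x$ with $x\in E_0$.

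Choose positive integer weights $\nu$ on $u$ for which the lowest part of each element of $\Pi$ is a monomial in $u$ times a polynomial in $s$. Then choose integer weights $\lambda\ne0$ on $s$ for which these polynomials in $s$ have monomial initial forms. Identify $\tau_1,\dots,\tau_d$ with a basis of the group of Laurent monomials in $s$ of $\lambda$-degree zero. After multiplication by a constant and a monomial, $f_j(\tau)$ becomes a $\lambda$-homogeneous element of $\bZ[s]$. Apply Proposition~\ref{prop:key} to it, obtaining $x_j$ and $h_j$. Set $E=E_0\cup\{x_1,\dots,x_m\}$.

Let $\omega=(\lambda,M\nu)$ with $M$ large. Every element of $\Pi$ then has a monomial $\omega$-initial form, and $\init_\omega h_j=\init_\omega h_j(s,0)$. Since initial forms are multiplicative, $\init_\omega F_{x_j}$ is $f_j(\tau)$ times a monomial.

Use $s$, $u$, $y$ and the $F_x$ as coordinates on $\cM_E$, and let $w_0$ be the vector of their $\omega$-valuations. Each coordinate $X$ is a fraction $p/q$, where $p\in\bQ[s,u]$ and $q$ is a product of elements of $\Pi$. The relation $qX-p$ has initial form $(\init_\omega q)X-\init_\omega p$, and $\init_\omega q$ is a monomial. So $\init_{w_0}\cM_E$ is a closed subscheme of the graph of the initial forms of the coordinates. It is nonempty, because $w_0$ comes from a valuation, and so it has dimension $n$. The graph is integral of dimension $n$, so the two coincide. After a monomial change of coordinates,
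\[\init_{w_0}\cM_E=\Gamma\times\Gm^{n-d},\qquad\Gamma=\{X_j=f_j(\tau)\text{ for all }j\}\subset\Gm^d\times\Gm^m.\]

Let $w_1$ give weight $1$ to $X_1,\dots,X_c$ and weight $0$ to the other coordinates. Consider the family over the $\eps$-line defined by $\eps X_j=f_j$ for $j\le c$ and $X_j=f_j$ for $j>c$. It is a complete intersection, and all its fibers have dimension $d$, so it is flat. Hence $\init_{w_1}\Gamma$ is its special fiber $V\times\Gm^c$. Take $w=w_0+\eps w_1$ with $\eps>0$ small.
\end{proof}

We turn to signs, following~\cite{SW,Mak26}. Given a sign pattern $\sigma$, multiply the coordinates of $\cM_E$ by the respective signs. The \textit{signed tropicalization} $\Trop_\sigma\cM_E$ consists of those $w$ for which the initial ideal then contains no nonzero polynomial with nonnegative real coefficients. For the all-positive pattern we write $\Trop_{>0}$. A sign pattern \textit{occurs} if it is that of a real point.

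\begin{cor}\label{cor:signed}
Suppose that $Q$ contains the quiver of $S_d$, and let $\Delta$ be a simplicial complex on $\{1,\dots,d-1\}$. There are arbitrarily large $E$ and occurring sign patterns $\sigma$ such that some star of $\Trop_\sigma\cM_E$ is the product of a linear space and the cone over $\Delta$.
\end{cor}

\begin{proof}
For each non-face $I$ of $\Delta$ put $g_I=\sum_{i\in I}\tau_i$, and set $C=2^d+d+2$. Apply Theorem~\ref{thm:stars} with $c=1$, taking the $g_I$ as $f_2,\dots,f_m$ and
\[f_1=\Big(C-\tau_1-\dots-\tau_d-\tau_d^{-1}-\sum_Ig_I^{-1}\Big)\prod_Ig_I.\]
Let $\sigma$ correspond, under the change of coordinates, to the all-positive pattern on $\Gamma\times\Gm^{n-d}$. All $f_j$ are positive at $\tau=(1,\dots,1)$. So $\sigma$ occurs, at the point $(s,u)=\eps^\omega$ with $\eps>0$ small. The star of $\Trop_\sigma\cM_E$ at $w$ is the product of $\Trop_{>0}V$ and a linear space.

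Let $v\in\Trop_{>0}V$. The initial form of every relation must have coefficients of both signs. The definition of $g_I$ thus gives $v(g_I)=\min_{i\in I}v(\tau_i)$. The first factor of $f_1$ gives $v(\tau_i)\ge0$, $v(\tau_d)=0$ and $v(g_I)\le0$. So all $v(g_I)$ vanish, and $(v(\tau_1),\dots,v(\tau_{d-1}))$ is a nonnegative vector whose support is a face of $\Delta$.

Conversely, given such a vector, substitute the real Hahn series $\tau_i=\eps^{v(\tau_i)}$ for $i<d$. The equation $f_1=0$ equates $\tau_d+\tau_d^{-1}$ with a series of valuation zero and constant term greater than $2$. It has a solution of valuation zero with positive constant term. The leading coefficients of the resulting point form a positive zero of the initial ideal, so $v\in\Trop_{>0}V$.
\end{proof}

It remains to locate $S_d$ inside Grassmannians. The following completes the proof of Theorem~\ref{thm:C}.

\begin{prop}\label{prop:grass}
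If $k\ge3$ and $N\ge k+3d+12$, then the quiver of $\Gr(k,N)$ contains that of $S_d$.
\end{prop}

\begin{proof}
By~\cite{Sc}, the mutation class contains the $(k-1)\times(N-k-1)$ grid in which every square is an oriented cycle. Put $p=d+4$, and restrict to two adjacent rows and $3p-1$ consecutive columns. From the columns $3,6,9,\dots$ delete alternately the lower and the upper vertex. What remains is a chain of $p$ oriented squares. Consecutive squares are joined by paths of length two, and the paths attached to one square end at opposite corners.

In each square, fix two opposite corners that include the attaching points, and mutate at one of the other corners. The square becomes a block of type IV in the sense of~\cite[Section 13]{FoST}, with the fixed corners as its outlets. Such a block corresponds to a once-punctured digon. Each connecting arrow is a block of type I and corresponds to a triangle. Gluing these pieces in a chain gives a disc with $p$ punctures and more than three boundary marked points.

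Cut out a triangle whose vertices are three of the punctures. Then cut off triangles along the outer boundary until it has three marked points. The resulting surface is $S_d$.
\end{proof}

\end{document}
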